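# Interference Relay Networks with Finite-Precision Feedback: The Optimal Diversity-Multiplexing Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the diversity-multiplexing tradeoff (DMT) of quasi-static Rayleigh interference networks with any number of users under finite-precision feedback, meaning $o(\log \mathrm{SNR})$ bits. The optimum is taken over all coding schemes and all ways of handling interference. For $n$ source-destination pairs and $N$ half-duplex relays, with a sum multiplexing gain $r<1$ shared opportunistically, the optimal diversity is
$$\sum_{k=1}^n\min\{N+1,\,(N+k)(1-r)\}.$$
For the $n$-user interference channel in which every user has the fixed multiplexing gain $r/n$, it is $\min\{1-r/n,\ \frac{n(n+1)}{2}(1-r)\}$. For the X-relay channel it is $n(n+N)(1-r)$. Thus serving one stream at a time is optimal in the X-relay channel, and strictly suboptimal in the interference relay channel for every $n\ge2$. The upper bounds rest on one lemma, which shows that limited feedback cannot separate independent destinations from destinations with identical channel gains.

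## I. Introduction

Opportunistic communication uses channel feedback to steer traffic toward the links that happen to be strong. Multiuser diversity [1] and relay selection [2] are its best-known forms. Abouelseoud and Nosratinia [3] computed the diversity-multiplexing tradeoff (DMT) [4] of several opportunistic relay networks, under the rule that each receiver hears a single message stream. With one relay they obtained $2n(1-r)^+$ for the $n$-pair interference relay channel and $6(1-r)^+$ for the $2\times2$ X-relay channel. They left the DMT of these networks under finite-precision feedback as an open problem. Behind it lies a broader question: what is the best tradeoff that such feedback can buy, when interference is allowed?

Existing answers cover either no feedback or two users. Without transmit channel state information (CSI), a symmetric interference network has the DMT of a multiple-access channel [5], [6]. The two-user interference channel has been analyzed with perfect transmit CSI [7], [8], without it [9], [10], and with a relay [11]. To our knowledge, no exact tradeoff under limited feedback has been found for three or more interfering pairs. There are two obstacles.

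1. The upper bound must use the limit on feedback, because with exact CSI interference alignment attains a sum multiplexing gain of $n/2$ [12], [13]. The usual argument that the destinations are statistically equivalent breaks down after one feedback bit. The aligned image sets bound of Davoodi and Jafar [14] handles finite-precision CSI, but it requires the gains at different times to have a bounded joint density. Quasi-static fading does not satisfy this.

2. The outage probability depends on networks whose links are faded by arbitrary and unequal amounts. No explicit approximation of the capacity region is available for such networks, so there is no formula whose outage exponent could simply be computed.

This paper overcomes both obstacles. Its results are the following.

- A converse lemma allows the gains at different destinations to be coupled arbitrarily, at no cost in the error exponent. It holds for every block length and for interactive feedback.
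- The DMT of the opportunistic interference relay channel is found for all $n$ and $N$ (Theorem 1). With one relay, $n\ge2$ and $r=1/2$, the optimal diversity is $2n-3/2$, whereas single-stream selection gives $n$. Each destination only needs to report one quantized number.
- The DMT of the $n$-user interference channel with fixed equal rates is found for all $n$ (Theorem 2). Feedback raises the magnitude of the slope at $r=1$ from $n$ to exactly $n(n+1)/2$.
- The DMT of the opportunistic X-relay channel is found for all $n$ and $N$ (Theorem 3). Here the selection rule of [3] is optimal among all schemes with finite-precision feedback.

Section II gives the model and Section III two general lemmas. Sections IV, V and VI treat the three networks, and Section VII concludes. The longer proofs are in the appendices.

## II. System Model

There are $n$ sources, $n$ destinations and $N\ge0$ half-duplex relays, each with one antenna. The sources are transmitters $1,\dots,n$, and they do not listen. The relays are the transmitters in $\mathcal R=\{n+1,\dots,n+N\}$. Destination $i$ and a listening relay $\nu$ receive
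$$Y_i=\sqrt\rho\sum_{j=1}^{n+N}h_{ij}X_j+Z_i,\qquad Y_\nu=\sqrt\rho\sum_{j\ne\nu}g_{\nu j}X_j+Z_\nu ,$$
where $\rho>1$ is the SNR. The noises are independent, white and $\mathcal{CN}(0,1)$. The gains are independent $\mathcal{CN}(0,1)$ variables that stay constant during a transmission. We write $\mathbf h_i=(h_{ij})_j$ for the gains into destination $i$, and $G$ for all gains into relays.

A *code* consists of a block length $T$, encoders for independent uniform messages, and causal relay maps. Every transmitted word has energy at most $T$, so the power constraint is short-term. The block length is arbitrary and may depend on $\rho$. The decoders know all gains.

Before transmission, an index $q$ that depends on the gains is made known to all nodes without error. This index selects the code.

**Definition 1.** The feedback has *finite precision* if $q$ is produced in one of the following ways.

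(a) *Feedback from the destinations.* The destinations announce a total of $B=o(\log\rho)$ bits, in one or several rounds. A bit announced by destination $i$ may depend on $\mathbf h_i$, on $G$ and on the earlier bits. The index $q$ is the transcript.

(b) *Central selection.* The index $q$ is an arbitrary function of all gains, with $F=o(\log\rho)$ possible values.

All three theorems hold under either mechanism. Mechanism (b) includes selection among a fixed set of modes using exact CSI, as in [3]. Under (a), for fixed $G$, the set of $(\mathbf h_1,\dots,\mathbf h_n)$ producing a given transcript is a product set $D_1\times\dots\times D_n$, because each bit constrains only one $\mathbf h_i$.

**Definition 2.** A scheme has *opportunistic* multiplexing gain $r$ if every code it may select has sum rate at least $r\log\rho$. It has *fixed-rate* multiplexing gain $r$ if every such code gives each of the $n$ pairs a rate of at least $(r/n)\log\rho$.

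Let $P_e$ be the probability that some destination decodes a message of its own incorrectly, averaged over messages, noise and fading. The DMT $d(r)$ is the supremum of
$$\liminf_{\rho\to\infty}\ -\frac{\log P_e}{\log\rho}$$
over all schemes with finite-precision feedback and multiplexing gain $r$. Any additional randomness can be fixed at a favorable value, so we consider deterministic schemes.

In the upper bounds we further allow the relays to be full duplex and the code to depend on $G$. In the achievable schemes the relays are half duplex, and the sources and relays know only $q$.

Logarithms are to base 2, and $\doteq$ denotes equality of exponents in $\rho$. For a vector $u$ we write $u(A)=\sum_{j\in A}u_j$. The *fade* of a gain $h$ is
$$\varphi(h)=\min\Big\{1,\ \Big(-\frac{\log|h|^2}{\log\rho}\Big)^+\Big\}.$$
Since $\mathbb P(\varphi(h)\ge x)\le\rho^{-x}$, the variable $\varphi(h)\ln\rho$ is stochastically dominated by a unit exponential. Hence, for $m$ distinct links and $D\ge0$,
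$$\mathbb P(\text{the $m$ fades sum to at least }D)\le\rho^{-D}(1+D\ln\rho)^{m-1}.\tag{1}$$

## III. Basic Tools for DMT Analysis

### A. A Converse for Finite-Precision Feedback

Fix $G$ and a code. The law of the transmitted signals then does not depend on $\mathbf h_1,\dots,\mathbf h_n$. So the least error probability of destination $i$ is a function $e_i(\mathbf h_i)$ of its own gains alone.

**Lemma 1.** Let $E_i$ be a set of values of $\mathbf h_i$ with probability $p_i>0$, and let $\mu_i$ be the law of $\mathbf h_i$ conditioned on $E_i$. Let $\pi$ be any joint law of $(\mathbf h_1,\dots,\mathbf h_n)$ with marginals $\mu_1,\dots,\mu_n$. Suppose that, for every $G$ and every code that meets the rate requirement,
$$\sum_{i=1}^n e_i(\mathbf h_i)\ge\epsilon\qquad\pi\text{-almost surely}.\tag{2}$$
Then, under mechanisms (a) and (b) respectively,
$$P_e\ge\Big(\frac{\epsilon}{n2^{B}}\Big)^{n}\prod_{i=1}^n p_i,\qquad\quad P_e\ge\frac{\epsilon}{n}\,2^{-n^2F}\prod_{i=1}^n p_i .\tag{3}$$

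*Proof.* Fix $G$. With probability $\prod_ip_i$ we have $\mathbf h_i\in E_i$ for all $i$. Given this event, the true law of the gains is $\mu=\mu_1\times\dots\times\mu_n$. It remains to bound the error probability under $\mu$.

(a) Let $D^q=D_1^q\times\dots\times D_n^q$ be the set producing transcript $q$, and let $e_i^q$ refer to the code it selects. By (2),
$$\sum_q\sum_i\int_{D^q}e_i^q(\mathbf h_i)\,d\pi\ge\epsilon .$$
Some term $(q,i)$ is therefore at least $\eta=\epsilon/(n2^B)$. Since $0\le e_i^q\le1$ and $\pi$ has marginals $\mu_l$, it follows that
$$\int_{D_i^q}e_i^q\,d\mu_i\ge\eta,\qquad\mu_l(D_l^q)\ge\eta\quad(l\ne i).$$
Under $\mu$, the probability that the transcript is $q$ and destination $i$ errs is at least the product of these $n$ quantities, hence at least $\eta^n$.

(b) For each destination and each of the $F$ codes, record whether $e_i(\mathbf h_i)\ge\epsilon/n$. There are at most $2^{nF}$ records, and each occurs on a product set. One of these sets has $\pi$-measure at least $2^{-nF}$. Each of its factors then has $\mu_i$-measure at least $2^{-nF}$, so the set has $\mu$-measure at least $2^{-n^2F}$. By (2), its record marks some destination for every code. On this set the error probability is at least $\epsilon/n$, whichever code is selected. ∎

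If $\epsilon>0$ is constant and the feedback has finite precision, both prefactors in (3) are $\rho^{-o(1)}$. We may therefore choose a law $\pi$ under which different destinations have *identical* gains, although this event has probability zero in the actual network. The lemma combines Sato's same-marginals idea [15] with the product-set property of protocols from communication complexity [16].

### B. Rates Supported by Joint Decoding

For $i\in A\subseteq\{1,\dots,n\}$ define
$$c_i(A)=\sum_{j\in A}\varphi(h_{ij})+\sum_{\nu\in\mathcal R}\big[\varphi(g_{\nu i})+\varphi(h_{i\nu})\big],$$
$$\gamma_i(A)=1-\min\Big\{\min_{j\in A}\varphi(h_{ij}),\ \frac{c_i(A)}{|A|+N}\Big\}.$$
We say that a channel realization *supports* a vector $u\ge0$ if
$$u(A)\le\gamma_i(A)\qquad\text{whenever } i\in A\subseteq\{j:u_j>0\}.\tag{4}$$

**Lemma 2.** There is a constant $\kappa$, depending only on $N$, with the following property. For every $\rho$ and $u$ there is a sequence of half-duplex codes, independent of the gains, in which source $j$ sends to destination $j$ at a rate of at least $u_j\log\rho-\kappa$, and
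$$\mathbb P(\text{the channel supports $u$ and an error occurs})\to0\quad\text{as }T\to\infty .$$

*Proof.* See Appendix A. ∎

The ingredients of Lemma 2 are known. The relays quantize and map [17], [18], using the uniform listen/transmit schedule and the averaging argument of [19]. Each destination decodes jointly and ignores errors in the other messages [18], [20]. We give a direct proof because one code must serve a continuum of channels.

## IV. Opportunistic Interference Relay Channel

In this network source $i$ has data only for destination $i$, and the sum rate may be divided among the pairs according to the feedback. For $n=1$ the DMT is $(N+1)(1-r)^+$ [19]. For $N=1$, serving one pair at a time gives $2n(1-r)^+$ [3].

**Theorem 1.** With finite-precision feedback, the DMT of the opportunistic interference relay channel is
$$d_1(r)=\sum_{k=1}^n\min\{N+1,\ (N+k)(1-r)\},\qquad0<r<1,\tag{5}$$
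and it is zero for $r\ge1$.

### A. DMT Upper Bound

Fix $k\in\{1,\dots,n\}$ and $r'\in(0,r)$ with $r'\le1$. We disconnect the last $n-k$ pairs and weaken a triangular set of links among the first $k$. Define
$$J_i=\{i,\dots,k\}\cup\mathcal R,\qquad E_i=\{|h_{ij}|^2\le\rho^{r'-1}\text{ for all }j\in J_i\}\qquad(i\le k),$$
$$J_i=\{i\}\cup\mathcal R,\qquad E_i=\{|h_{ij}|^2\le\rho^{-1}\text{ for all }j\in J_i\}\qquad(i>k).$$
Then $\prod_ip_i\doteq\rho^{-D_k(r')}$, where
$$D_k(r')=(1-r')\sum_{l=1}^k(N+l)+(n-k)(N+1).$$

To define $\pi$, draw independent variables $v_j$, $j\in J_1$, from $\mathcal{CN}(0,1)$ conditioned on $|v_j|^2\le\rho^{r'-1}$. Put $h_{ij}=v_j$ for all $i\le k$ and $j\in J_i$. Draw every other entry independently from its law under $\mu_i$. The entries of $\mathbf h_i$ are independent under $\mu_i$, so $\pi$ has the required marginals.

We now verify (2). Fix such a realization, any $G$, and a code with messages $W_i$ and rates $R_i$. Let $e=\sum_ie_i$. Consider an auxiliary receiver that knows $W_{k+1},\dots,W_n$ and observes
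$$V=\sqrt\rho\sum_{j\in J_1}v_jX_j+Z ,$$
where $Z$ is fresh unit noise. Once it also knows $W_1,\dots,W_{i-1}$, for some $i\le k$, it knows $X_j$ for every $j\notin J_i$. It can then form
$$V-\sqrt\rho\sum_{j<i}v_jX_j+\sqrt\rho\sum_{j\notin J_i}h_{ij}X_j=\sqrt\rho\sum_{j=1}^{n+N}h_{ij}X_j+Z .$$
This signal has the same joint law with $W_i$ as $Y_i$ does. Running the decoders of destinations $1,\dots,k$ in turn therefore recovers $W_1,\dots,W_k$ with error probability at most $e$.

The signal part of $V$ has average power at most $(n+N)^2\rho^{r'}$. Fano's inequality gives
$$(1-e)\sum_{i\le k}R_i\le1+\log\big(1+(n+N)^2\rho^{r'}\big).\tag{6}$$
For $i>k$, reveal all other messages to destination $i$. After the other sources are subtracted, the remaining signal has power at most $(N+1)^2$. Thus
$$(1-e)R_i\le1+\log\big(1+(N+1)^2\big).\tag{7}$$

Adding (6) and (7) gives $(1-e)\,r\log\rho\le r'\log\rho+O(1)$, where the constant depends only on $n$ and $N$. So for large $\rho$, condition (2) holds with $\epsilon=(1-r'/r)/2$. Lemma 1 yields $d(r)\le D_k(r')$.

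For $r\ge1$, take $k=n$ and $r'\to1$ to obtain $d(r)=0$. For $r<1$, let $r'\to r$. The numbers $(N+l)(1-r)$ increase with $l$, and the first is below $N+1$. Hence $\min_kD_k(r)=d_1(r)$.

### B. Achievable DMT

The decision variable of pair $i$ is $c_i=c_i(\{1,\dots,n\})$, the total fade of $n+2N$ links. No link appears in two different $c_i$. The next lemma shows that these $n$ numbers suffice to allocate the rates.

**Lemma 3.** Let $0<r<1$, and let $c_1,\dots,c_n\ge0$ be any numbers with $\sum_ic_i<d_1(r)$. There is a vector $u\ge0$ with $\sum_iu_i=r$ such that $u_i=0$ whenever $c_i\ge N+1$, and
$$u(A)\le1-\frac{c_i}{|A|+N}\qquad\text{whenever } i\in A\subseteq\{j:u_j>0\}.\tag{8}$$

*Proof.* See Appendix B. ∎

Choose an integer $L$ with $r+1/L<1$. Destination $i$ announces
$$\hat c_i=\min\{N+1,\ \lceil Lc_i\rceil/L\},$$
which takes $(N+1)L+1$ values.

Suppose that $\sum_i\hat c_i<d_1(r+1/L)$. Apply Lemma 3 to the numbers $\hat c_i$ at multiplexing gain $r+1/L$. Every pair with $u_i>0$ has $\hat c_i<N+1$, and hence $\hat c_i\ge c_i\ge c_i(A)$. The channel therefore supports $u$. Lemma 2 supplies a code with arbitrarily small error probability, and its sum rate is at least $r\log\rho$ once $\log\rho\ge n\kappa L$.

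Otherwise use any code of the required rate and count an error. In this case $\sum_ic_i\ge d_1(r+1/L)-n/L$. By (1), the scheme has diversity at least
$$d_1(r+1/L)-n/L .\tag{9}$$
Letting $L$ grow with $\rho$ slowly enough gives finite-precision feedback and diversity $d_1(r)$. This proves Theorem 1. ∎

**Remark 1.** For fixed $N$ and $r<1$, all but a bounded number of terms in (5) equal $N+1$. Thus $d_1(r)=n(N+1)-O(1)$ as $n$ grows. Single-stream selection instead loses a fraction $r$ of the full diversity. The genie bound $2n(1-r)$ of [3] applies to interference-free operation, and (5) with $N=1$ exceeds it for all $n\ge2$ and $0<r<1$.

**Remark 2.** By (9), a fixed number $b$ of bits per destination comes within $O(2^{-b})$ of $d_1(r)$. In the other direction, (3) shows that $\beta\log\rho$ bits from the destinations give diversity at most $d_1(r)+n\beta$. Any improvement on (5) therefore requires a number of bits of order $\log\rho$.

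**Remark 3.** For $r>1$, taking $r'=1$ and $k=n$ shows that bounded feedback keeps $P_e$ bounded away from zero. With exact CSI and $n\ge3$, alignment makes $P_e$ tend to zero for all $r<n/2$ [12], [13]. The limit on feedback is thus a real restriction.

## V. Interference Channel with Fixed Rates

We now take $N=0$ and require every pair to be served in every fading state. This is the standard symmetric DMT problem for the $n$-user interference channel. Without feedback its answer is $\min\{1-r/n,\ n(1-r)\}$ [5], [6]. For $n=2$, the formula below agrees with the tradeoff under perfect CSI studied in [7], [8].

**Theorem 2.** With finite-precision feedback, the fixed-rate DMT of the $n$-user interference channel is
$$d_2(r)=\min\Big\{1-\frac rn,\ \frac{n(n+1)}2(1-r)\Big\},\qquad0<r<1,\tag{10}$$
and it is zero for $r\ge1$.

### A. DMT Upper Bound

A fixed-rate scheme also meets the opportunistic rate requirement. Section IV-A with $N=0$ and $k=n$ therefore gives the second term of (10), and the statement for $r\ge1$.

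For the first term, take $r'<r$ and $E_1=\{|h_{11}|^2\le\rho^{r'/n-1}\}$. Leave the other destinations unconstrained, and let $\pi$ be the product law. Reveal all other messages to destination 1. Fano's inequality gives
$$(1-e_1)\frac rn\log\rho\le1+\log\big(1+\rho^{r'/n}\big).$$
So (2) holds for large $\rho$, and Lemma 1 gives $d(r)\le1-r'/n$. Now let $r'\to r$.

### B. Achievable DMT

A pair with a weak destination can no longer be switched off. Instead the transmission is divided into at most $n$ phases. In each phase but the last, one pair finishes its message and leaves, while the remaining pairs transmit at a lower rate.

For $N=0$, write $\varphi_{ij}=\varphi(h_{ij})$. Condition (4) becomes
$$u(A)\le1-\min_{j\in A}\varphi_{ij}\qquad\text{whenever } i\in A\subseteq\{j:u_j>0\}.\tag{11}$$

**Lemma 4.** Let $s\ge0$, and let $(\varphi_{ij})$ be a nonnegative $n\times n$ matrix whose entries sum to $C$. If
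$$C\le1-s\qquad\text{and}\qquad C\le\frac{n(n+1)}2(1-ns),\tag{12}$$
then $(s,\dots,s)$ is a convex combination of at most $n$ nonnegative vectors that satisfy (11).

*Proof.* See Appendix C. ∎

Each destination announces its $n$ fades, rounded up to multiples of $1/L$. If the announced fades sum to at most $d_2(r+1/L)$, apply Lemma 4 to them with $s=(r+1/L)/n$. The resulting vectors also satisfy (11) for the true fades. Time sharing among the codes of Lemma 2 gives every pair a rate of at least $s\log\rho-\kappa-1$, which exceeds $(r/n)\log\rho$ for large $\rho$.

In the remaining case, the true fades sum to more than $d_2(r+1/L)-n^2/L$. By (1), the diversity is at least this quantity. Letting $L$ grow slowly proves Theorem 2. ∎

## VI. Opportunistic X-Relay Channel

In the X-relay channel every source has an independent message for every destination, and the sum rate is taken over all $n^2$ messages. For $n=2$ and $N=1$, the best single-stream scheme has DMT $6(1-r)^+$ [3].

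**Theorem 3.** With finite-precision feedback, the DMT of the opportunistic X-relay channel is
$$d_3(r)=n(n+N)(1-r)^+,\qquad r>0 .$$
It is attained by serving one message at a time, with $\lceil\log(n+1)\rceil$ feedback bits per destination.

### A. DMT Upper Bound

Take $r'\in(0,r)$ with $r'\le1$, and let $E_i=\{|h_{ij}|^2\le\rho^{r'-1}\text{ for all }j\}$. Then $\prod_ip_i\doteq\rho^{-n(n+N)(1-r')}$. Under $\pi$, draw $\mathbf h_1$ from $\mu_1$ and set $\mathbf h_1=\dots=\mathbf h_n$.

Destination 1 can now run the decoders of all destinations. It recovers every message with error probability at most $e=\sum_ie_i$. Hence (6) holds with the total rate on its left side, and (2) follows as before. Lemma 1, with $r'\to\min\{r,1\}$, gives $d(r)\le d_3(r)$.

### B. Achievable DMT

We use the modes of [3], extended to general $n$ and $N$. Let $r<1$ and $r_+=r+\kappa/\log\rho$.

- Source $i$ may send to destination $i$ with the help of the relays. By Lemma 2, rate $r\log\rho$ is available if $c_i(\{i\})\le(N+1)(1-r_+)$.
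- Source $j$ may send to destination $i\ne j$ with the relays silent. This rate is available if $\varphi(h_{ij})\le1-r_+$.

Each destination announces one of its $n$ modes that passes the test, or that none does. The $n^2$ tests involve disjoint sets of links, so they are independent. By (1), they all fail with exponent at least
$$n(N+1)(1-r)+n(n-1)(1-r)=n(n+N)(1-r).$$
This proves Theorem 3. ∎

## VII. Conclusion

We have found the optimal DMT under finite-precision feedback, for any number of users, in the opportunistic interference relay channel, the fixed-rate interference channel and the opportunistic X-relay channel. In each case the dominant outage event is one in which a single receiver can imitate all the active destinations, and the feedback is too coarse to prevent it. Joint decoding with suitable rate allocation meets the resulting bounds. Half-duplex relays with a fixed schedule do as well as full-duplex relays.

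Several cases are not settled here: unequal fixed rates, fixed rates in the presence of relays, and nodes with several antennas. In Theorems 1 and 2, the exact tradeoff for a given constant number of feedback bits also remains open, as does the tradeoff for $\beta\log\rho$ bits.

## Appendix A: Quantize-and-Map Relaying with Joint Decoding

We prove Lemma 2 with $\kappa=(68N+14)\log \mathrm e+2$. Put $R_j=(u_j\log\rho-\kappa)^+$. Sources with $R_j=0$ stay silent, and the others are called active.

**The code.** Fix an integer $M>\max\{N,N\log\rho\}$. Use $M$ blocks of length $\ell$, where $\ell$ is a multiple of $2^N$, so that $T=M\ell$. Within each block, each of the $2^N$ listen/transmit patterns occupies $2^{-N}\ell$ slots.

All code symbols are drawn independently and uniformly from the unit disk. An active source $j$ has one word of length $T$ for each of its $\lceil2^{TR_j}\rceil$ messages. A relay rounds each received sample $y$ to the nearest Gaussian integer $[y]$. In the transmit slots of block $b$, it sends a random word indexed by $b$ and by all its rounded samples from earlier blocks.

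**The decoder.** A *history* is a pair $(\mathbf m,\zeta)$. Here $\mathbf m$ is a message tuple, and $\zeta$ is an array with one Gaussian integer for each listening slot of each relay. A history determines all transmitted signals, block by block, through the rule that a relay with noiseless sample $s$ records $[s]+\zeta$.

The actual transmission is the history with entries $\zeta=[s+Z]-[s]$. These satisfy $|\zeta|^2\le2|Z|^2+4$. So, with probability tending to one uniformly in the gains, the actual array lies in $\mathcal Z=\{\zeta:\|\zeta\|^2\le8NT\}$, and the noise at each destination has energy at most $2T$. We also have
$$|\mathcal Z|\le \mathrm e^{8NT}\Big(\sum_{z\in\mathbb Z[\mathrm i]}\mathrm e^{-|z|^2}\Big)^{NT}\le \mathrm e^{10NT}.$$

Destination $i$ finds a history with $\zeta\in\mathcal Z$ whose noiseless signal is within squared distance $2T$ of $Y_i$. It outputs the $i$th message of that history.

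Fix the gains and the transmitted tuple $\mathbf m$. Apart from the vanishing events above, an error at destination $i$ requires two histories $(\mathbf m,\zeta)$ and $(\mathbf m',\zeta')$, with $\zeta,\zeta'\in\mathcal Z$ and $m_i'\ne m_i$, whose noiseless signals at destination $i$ are within squared distance $8T$. Call such a pair *confusable*.

**Pairwise probability.** Fix $\mathbf m',\zeta,\zeta'$, and let $A=\{j:m_j'\ne m_j\}$, which contains $i$. Let $\Omega_b$ be the set of relays whose records under the two histories differ somewhere in blocks $1,\dots,b$. Then $\emptyset=\Omega_0\subseteq\dots\subseteq\Omega_M$. There are $(M+1)^N$ such chains, and we fix one.

Call block $b$ *stable* if $\Omega_b=\Omega_{b-1}$. At least $M-N$ blocks are stable. In each slot $t$ of a stable block, choose the link with the smallest fade among the following:

- $h_{ij}$, for $j\in A$;
- $h_{i\nu}$, for transmitting relays $\nu\in\Omega_b$;
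- $g_{\nu i}$, for listening relays $\nu\notin\Omega_b$.

Let $\varphi_t$ be its fade. Let $\Delta_t$ be the difference between the noiseless samples of the two histories at its receiving end.

Suppose the chain occurs and the pair is confusable. If the receiving end is a relay, its two records agree, so $|\Delta_t|\le|\zeta|+|\zeta'|+\sqrt2$ for the corresponding entries. Summing over the slots of all stable blocks,
$$\sum_t|\Delta_t|^2\le8T+3(16NT+2T)=(48N+14)T.\tag{13}$$

Now let $b$ be stable. Condition on the code symbols of the earlier blocks, and suppose they produce the prescribed $\Omega_{b-1}$. In block $b$, each node of $A\cup\Omega_{b-1}$ uses independent words in the two histories. The $\Delta_t$ of this block are conditionally independent, since each involves only the symbols of slot $t$.

Each $\Delta_t$ has the form $\sqrt\rho\,hX+U$, where $h$ is the chosen gain, $X$ is uniform on the unit disk, and $U$ is independent of $X$. Its density is at most $1/(\pi\rho|h|^2)$. Therefore
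$$\mathbb E\,\mathrm e^{-|\Delta_t|^2}\le\min\Big\{1,\frac1{\rho|h|^2}\Big\}\le\rho^{-(1-\varphi_t)}.\tag{14}$$

We claim that the average of $1-\varphi_t$ over a stable block is at least $\gamma_i(A)$. Put $a=|A|$ and $x_0=1-\min_{j\in A}\varphi(h_{ij})$. Put $x_\nu=1-\varphi(h_{i\nu})$ for $\nu\in\Omega_b$, and $x_\nu=1-\varphi(g_{\nu i})$ for the other relays. The average equals $\mathbb E\max(\{x_0\}\cup\{x_\nu:\nu\in S\})$, where $S$ is a uniformly random subset of $\mathcal R$. In particular it is at least $x_0$.

Next consider a level $z\in[0,1]$. If $x_0>z$, the maximum exceeds $z$ with probability one. If $x_0\le z$ and exactly $m$ of the $x_\nu$ exceed $z$, this probability is
$$1-2^{-m}\ge\frac m{m+1}\ge\frac m{a+N}.$$
Integrating over $z$ shows that the average is at least
$$\frac{ax_0+\sum_\nu x_\nu}{a+N}\ge1-\frac{c_i(A)}{a+N},$$
which proves the claim.

Apply Markov's inequality to $\prod_t\mathrm e^{-|\Delta_t|^2}$ times the indicator of the chain, using (13) and conditioning block by block in (14). The probability that the chain occurs and the pair is confusable is at most
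$$\mathrm e^{(48N+14)T}\,\rho^{-(M-N)\ell\,\gamma_i(A)} .$$

**Union bound.** For given $i$ and $A$, sum over $\mathbf m'$, $\zeta$, $\zeta'$ and the chain. The result is at most
$$2^n(M+1)^N\,2^{T\left[R(A)+(68N+14)\log \mathrm e-(1-N/M)\gamma_i(A)\log\rho\right]} .$$
All members of $A$ are active. If the channel supports $u$, then $R(A)\le\gamma_i(A)\log\rho-\kappa$. Since $(N/M)\log\rho\le1$ and $\gamma_i(A)\le1$, the bracket is at most $-1$.

The error probability averaged over the random code thus tends to zero as $\ell\to\infty$, uniformly over the channels that support $u$. Averaging over those channels and fixing a good realization of the code proves Lemma 2. ∎

## Appendix B: Rate Allocation for the Opportunistic Interference Relay Channel

We prove Lemma 3. Put $w=N+1$, $\bar r=1-r$, and
$$\theta_k=w-(N+k)\bar r=wr-(k-1)\bar r=(N+k)r-(k-1).$$
Then $d_1(r)=nw-\sum_{k=1}^n\theta_k^+$. Let $\sigma_i=(w-c_i)^+$, and number the pairs so that $\sigma_1\ge\dots\ge\sigma_n$. The hypothesis gives
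$$\sum_{i=1}^n\sigma_i>\sum_{k=1}^n\theta_k^+ .\tag{15}$$
The vectors constructed below vanish wherever $\sigma_i=0$. For $\sigma_i>0$ and $a=|A|$, condition (8) reads
$$(a+N)\,u(A)\le a-1+\sigma_i .\tag{16}$$

Let $m=\lfloor wr/\bar r\rfloor$. For $1\le l\le m$ we have $\bar r\le wr/l$, and so $\theta_l\ge wr/l>0$.

**Case 1: $\sigma_l\ge\theta_l$ for some $l\le\min\{m,n\}$.** Give $r/l$ to each of the first $l$ pairs and zero to the others. The function
$$a\mapsto(a+N)\frac{ar}l-(a-1)$$
is convex. It equals $wr/l\le\theta_l$ at $a=1$, and it equals $\theta_l$ at $a=l$. Hence it is at most $\theta_l\le\sigma_i$ for $1\le a\le l$ and $i\le l$. This is (16).

**Case 2: $\sigma_l<\theta_l$ for all $l\le\min\{m,n\}$.** By (15) we must have $m<n$. We first show that
$$\sum_j\min\{\sigma_j,\bar r\}\ge wr .\tag{17}$$
If $\sigma_{m+1}\ge\bar r$, the left side is at least $(m+1)\bar r>wr$. Otherwise, using $\theta_j-\bar r=\theta_{j+1}$,
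$$\sum_j(\sigma_j-\bar r)^+\le\sum_{j=1}^m(\theta_j-\bar r)^+=\sum_{k=2}^{m+1}\theta_k^+ .$$
Since $m+1\le n$ and $\theta_1=wr$, subtracting this from (15) gives (17).

By (17) we can choose $u$ with $\sum_ju_j=r$ and $0\le u_j\le\min\{\sigma_j,\bar r\}/w$. Let $i\in A$ and $a=|A|$. If $\sigma_i\ge\theta_a$, then
$$(a+N)u(A)\le(a+N)r=a-1+\theta_a\le a-1+\sigma_i .$$
If $\sigma_i<\theta_a$, put $\sigma=\min\{\sigma_i,\bar r\}$. Then $(a+N)\bar r+\sigma<w$, and
$$(a+N)u(A)\le(a+N)\frac{(a-1)\bar r+\sigma}w=\sigma+(a-1)\frac{(a+N)\bar r+\sigma}w\le\sigma_i+a-1 .$$
Thus (16) holds in both situations. ∎

## Appendix C: Time Sharing for the Interference Channel with Fixed Rates

We prove Lemma 4 by induction on $n$. For $n=1$, condition (11) is the hypothesis $s\le1-\varphi_{11}$.

Let $n\ge2$. Write $K_n=n(n+1)/2$ and $\delta=1-ns$. By (12), $\delta\ge0$. Let $c_i$ be the sum and $x_i$ the minimum of row $i$, and let $y_i=c_i-(n-1)x_i\ge x_i$. Put
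$$c=\max_ic_i,\qquad x=\max_ix_i,\qquad y=\max_iy_i .$$
Then $c\ge nx$ and $c\ge y\ge x$. If $|A|=a$, the entries of row $i$ in $A$ sum to at most $c_i-(n-a)x_i=y_i+(a-1)x_i$. Hence
$$\min_{j\in A}\varphi_{ij}\le\frac{y+(a-1)x}a,\qquad\text{and}\qquad\min_{j\in A}\varphi_{ij}\le x\ \text{ if }a=n.\tag{18}$$

**One phase suffices if $x\le\delta$.** Take $u=(s,\dots,s)$. For $a=n$, condition (11) follows from $ns=1-\delta\le1-x$. For $a<n$ we have
$$a(1-as)-(1-s)=(a-1)\big(1-(a+1)s\big)\ge0 .$$
Therefore $\min_{j\in A}\varphi_{ij}\le C/a\le(1-s)/a\le1-as$, which is (11).

From now on assume $x>\delta$. In particular $x>0$, and $s>0$ because $x\le C\le1$.

**An auxiliary inequality.** Put $b=1-s$, so that $b\ge1/2$, $b\ge(n-1)s$ and $b\ge C$. We claim that
$$(b-y)\,c\ge K_{n-1}\,s\,x .\tag{19}$$
Choose one row attaining $x$ and one row attaining $y$.

If they are the same row, its sum is $y+(n-1)x$, which is at most $c\le b$. Then
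$$(b-y)c\ge(b-y)\big(y+(n-1)x\big)=b(n-1)x+y\big(b-y-(n-1)x\big)\ge\frac{(n-1)x}2 .$$
This gives (19), because $ns\le1$.

If they are different rows, then $y+nx\le C\le b$. When $y\le b/2$, use $b-y\ge b/2$ and $c\ge nx$. When $y>b/2$, use $b-y\ge nx$ and $c\ge y$. In either case $(b-y)c\ge bnx/2$. This gives (19), because $b\ge(n-1)s$.

**The first phase.** Let $i^*$ be a row with sum $c$. Give pair $i^*$ the rate $\alpha$ and every other pair the rate $\beta$, where
$$\alpha=1-y,\qquad\beta=\frac{y-x}{n-1}.$$
By (19), $\alpha-s=b-y>0$. The total rate is $\alpha+(n-1)\beta=1-x<ns$, so $0\le\beta<s<\alpha$.

For $a=n$, condition (11) follows from the second part of (18). For $a\le n-1$ it follows from the first part, since
$$u(A)\le\alpha+(a-1)\beta\le1-y+\frac{(a-1)(y-x)}a=1-\frac{y+(a-1)x}a .$$
Use this vector for the fraction $\tau=s/\alpha\in(0,1)$ of the time. Pair $i^*$ is then fully served.

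**The remaining phases.** During the remaining time each other pair needs the rate
$$s'=\frac{s-\tau\beta}{1-\tau}>0.$$
Put $\delta'=1-(n-1)s'$. From $\tau\alpha=s$ and $\alpha+(n-1)\beta=1-x$ we obtain
$$(1-\tau)\delta'=\delta-\tau x .\tag{20}$$
Delete row and column $i^*$, and let $C'$ be the sum of the remaining entries. We check the two conditions (12) for $n-1$, $s'$ and $C'$.

By (12) and $K_n=K_{n-1}+n$,
$$C'\le C-c\le K_{n-1}\delta-(c-n\delta).$$
Since $c\ge nx$, we have $c-n\delta\ge c(x-\delta)/x$. Also $(1-\tau)/\tau=(b-y)/s$. Together with (19), these give
$$(1-\tau)(c-n\delta)\ge\tau K_{n-1}(x-\delta).$$
Consequently
$$(1-\tau)C'\le K_{n-1}\big[(1-\tau)\delta-\tau(x-\delta)\big]=K_{n-1}(\delta-\tau x).$$
By (20) this says $C'\le K_{n-1}\delta'$, which is the second condition. It also shows that $s'\le1/(n-1)$.

For $n=2$ the first condition coincides with the second. For $n\ge3$, we have $c>n\delta\ge nC/K_n=2C/(n+1)$ and $C\le1$. Therefore
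$$C'\le C-c\le\frac{n-1}{n+1}\le\frac{n-2}{n-1}\le1-s' ,$$
which is the first condition.

By induction, $(s',\dots,s')$ is a convex combination of at most $n-1$ vectors that satisfy (11) for the smaller matrix. Extended by a zero in position $i^*$, they satisfy (11) for the full matrix. Together with the first phase, they give the required representation of $(s,\dots,s)$. ∎

## References

[1] R. Knopp and P. A. Humblet, "Information capacity and power control in single-cell multiuser communications," in *Proc. IEEE ICC*, 1995.

[2] A. Bletsas, A. Khisti, D. P. Reed, and A. Lippman, "A simple cooperative diversity method based on network path selection," *IEEE J. Sel. Areas Commun.*, vol. 24, no. 3, 2006.

[3] M. Abouelseoud and A. Nosratinia, "Opportunistic wireless relay networks: Diversity-multiplexing tradeoff," arXiv:1104.4491, 2011.

[4] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

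[5] A. Sezgin, S. A. Jafar, and H. Jafarkhani, "The diversity multiplexing tradeoff for interference networks," arXiv:0905.2447, 2009.

[6] D. N. C. Tse, P. Viswanath, and L. Zheng, "Diversity-multiplexing tradeoff in multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 50, no. 9, 2004.

[7] E. Akuiyibo and O. Lévêque, "Diversity-multiplexing tradeoff for the slow fading interference channel," in *Proc. Int. Zurich Seminar on Communications*, 2008.

[8] S. Karmakar and M. K. Varanasi, "The diversity-multiplexing tradeoff of the symmetric MIMO 2-user interference channel," arXiv:1006.1149, 2010.

[9] A. Raja and P. Viswanath, "Diversity-multiplexing tradeoff of the two-user interference channel," *IEEE Trans. Inf. Theory*, vol. 57, no. 9, 2011.

[10] C. Akçaba and H. Bölcskei, "Diversity-multiplexing tradeoff in fading interference channels," arXiv:0905.0721, 2009.

[11] D. Zahavi, L. Zhang, I. Marić, R. Dabora, A. J. Goldsmith, and S. Cui, "Diversity-multiplexing tradeoff for the interference channel with a relay," arXiv:1412.4514, 2014.

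[12] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, no. 8, 2014.

[13] M. A. Maddah-Ali, "On the degrees of freedom of the compound MISO broadcast channels with finite states," in *Proc. IEEE ISIT*, 2010.

[14] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541, 2014.

[15] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[16] E. Kushilevitz and N. Nisan, *Communication Complexity*. Cambridge University Press, 1997.

[17] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, no. 4, 2011.

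[18] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011.

[19] S. Pawar, A. S. Avestimehr, and D. N. C. Tse, "Diversity-multiplexing tradeoff of the half-duplex relay channel," arXiv:0810.2133, 2008.

[20] F. Baccelli, A. El Gamal, and D. N. C. Tse, "Interference networks with point-to-point codes," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011.
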